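# Preprocessing Genus Problems: The Role of Orientability for Graphs with a Small Vertex Cover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the kernelization complexity of computing the genus of a graph, parameterized by the size $k$ of a vertex cover. The target genus is part of the input and is not bounded in terms of $k$. Fomin, Jansen and Pilipczuk [JCSS 2014] asked whether Orientable Genus has a polynomial kernel in this setting. We prove that it has none unless NP ⊆ coNP/poly. In contrast, we show that Euler Genus and Non-orientable Genus have kernels with $O(k^2)$ vertices and $O(k^3)$ bits, and that the exponent 3 is optimal under the same assumption. These results rest on gluing lemmas that turn embedding problems into linear algebra, over $\mathbb F_2$ for general surfaces and over $\mathbb Z$ for orientable ones. A short separate argument rules out a polynomial kernel for Bandwidth, the other remaining problem on the same list.

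## 1 Introduction

**Background.** Which hard graph problems can be shrunk efficiently when a few vertices cover all edges? In parameterized complexity, this is the question of which problems have a *polynomial kernel* parameterized by vertex cover: a polynomial-time reduction to an equivalent instance whose size is polynomial in that of the cover.

Fomin, Jansen and Pilipczuk [13] gave general conditions under which such kernels exist. In their conclusion they named four problems whose status was open: Perfect Deletion, Interval Deletion, Bandwidth and Orientable Genus. Polynomial kernels have since been found for Interval Deletion by Agrawal et al. [1] and for Perfect Deletion by Jansen and de Kroon [16]. We settle the other two. Our main subject is the following problem.

> **Orientable Genus**  **Parameter:** $k=|X|$
>
> **Input:** A connected graph $G$, a vertex cover $X$ of $G$, and an integer $h$.
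>
> **Question:** Does $G$ embed in an orientable surface of genus at most $h$?

Euler Genus and Non-orientable Genus are defined analogously. Requiring connectivity loses nothing. All three genera are determined by the blocks of a graph [2, 22], so we may discard isolated vertices and join the components by bridges inside $X$.

The parameter does not bound the genus. For example, the genus of $K_{3,n}$ grows linearly with $n$. A kernel must therefore account exactly for the contribution of the vertices it removes, and these may have exponentially many different neighborhoods.

**Results.** The answer depends on orientability, as Table 1 shows.

| Problem | Kernel | No compression of size |
|---|---|---|
| Orientable Genus | | $k^{O(1)}$ (Theorem 15) |
| Euler Genus, Non-orientable Genus | $O(k^2)$ vertices, $O(k^3)$ bits (Theorem 13) | $O(k^{3-\varepsilon})$ (Theorem 14) |
| Bandwidth | | $k^{O(1)}$ (Theorem 16) |

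*Table 1. Results for a vertex cover of size $k$. The lower bounds assume NP ⊈ coNP/poly.*

We view each vertex outside $X$ as a polygon whose corners are its neighbors, and an embedding as a way of gluing polygons together. For general surfaces, we show that a suitable gluing exists exactly when a parity condition and a connectivity condition hold. Both are linear over $\mathbb F_2$, and one well-chosen basis preserves them.

For orientable surfaces, the parity condition becomes a system of equations over $\mathbb Z$. With few cover vertices, such a system can force exponentially large values. We use this to control all clauses of a CNF formula simultaneously.

**Related work.** Computing the genus is NP-hard [23], while embeddability in a fixed surface is decidable in linear time [19]. We know of no earlier kernel or kernel lower bound for the genus problems under our parameterization. Bandwidth is fixed-parameter tractable parameterized by vertex cover [12]. The related problem Cutwidth has no polynomial kernel for this parameter unless NP ⊆ coNP/poly [5].

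The closest topological work is by Jing and Mohar. They estimated the genus of random bipartite graphs, including those with one side of constant size [18]. They also encoded the quadrangular embeddings of the incidence graph of a complete 3-uniform hypergraph by compatible Euler tours, which they constructed explicitly [17]. Our gluing lemmas give general conditions under which such compatible tours exist. For related uses of Euler tours, see [11].

Keeping vertices whose vectors over $\mathbb F_2$ form a basis is a technique from [1, 16]. In our setting a vertex offers many vectors but cannot realize all of them at once, so we combine this technique with matroid intersection. Encodings of linear equations by two-dimensional complexes appear in [8, 21], and the sheets of Section 4.2 are a variant of that idea.

**Organization.** Section 2 collects definitions and known tools. Section 3 develops the gluing framework, and Section 4 applies it to the three genus problems. Section 5 concludes. Proofs of results marked ★ are in the appendix.

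## 2 Preliminaries

**Notation.** We write $[n]=\{1,\dots,n\}$ and abbreviate a pair $\{u,v\}$ to $uv$. Input graphs are simple. Surfaces are compact and have no boundary. The *Euler genus* of a connected surface with Euler characteristic $\chi$ is $2-\chi$. Every orientable surface has even Euler characteristic.

Let $\mathrm{og}(G)$ be the orientable genus of $G$. Let $\mathrm{ng}(G)$ be the least Euler genus of a non-orientable surface in which $G$ embeds, and let $\mathrm{eg}(G)=\min\{2\,\mathrm{og}(G),\mathrm{ng}(G)\}$. An embedding is *cellular* if all its faces are open discs. A connected graph has a cellular embedding of Euler genus $\mathrm{eg}(G)$, and an orientable cellular embedding of Euler genus $2\,\mathrm{og}(G)$ [20, Section 3.4].

**Parameterized complexity.** A *compression* of size $f$ is a polynomial-time algorithm that maps an instance with parameter $k$ to an equivalent instance of some fixed language, with at most $f(k)$ bits. It is a *kernel* if the target language is the problem itself. A *polynomial parameter transformation* is a polynomial-time many-one reduction whose output parameter is polynomially bounded in its input parameter. If the target of such a transformation has a polynomial compression, then so does its source.

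**Previous results.** We use the following theorems.

**Theorem 1.** *Unless NP ⊆ coNP/poly, the following hold.*

1. *CNF-SAT has no compression of size polynomial in the number of variables [14, Theorem 18.3].*
2. *Perfect 3-Dimensional Matching with parts of size $n$ has no compression of size $O(n^{3-\varepsilon})$ for any $\varepsilon>0$ [6, 7].*

**Theorem 2** (Edmonds [10]). *Given independence oracles for two matroids on $\Omega$ with rank functions $r_1,r_2$, one can compute in polynomial time a common independent set $I$ and a set $\Omega'\subseteq\Omega$ with $|I|=r_1(\Omega')+r_2(\Omega\setminus\Omega')$.*

A permutation is a *full cycle* if it has exactly one orbit.

**Theorem 3** (see Bertram [3]). *Every even permutation of a nonempty finite set is a product of two full cycles.*

## 3 Framework based on gluing polygons

### 3.1 Polygons and patchings

Throughout this section, $G$ is a connected bipartite graph with nonempty parts $X$ and $Y$, in which every vertex of $Y$ has degree at least two. We put
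$$\lambda(G)=4-2|X|+\sum_{y\in Y}(\deg(y)-2).$$

**Definition 4** (polygons and links). A *polygon* is a cyclic sequence $P=(x_1,\dots,x_r)$ of elements of $X$, of length $|P|=r\ge2$, in which consecutive entries differ. It has $r$ *sides* $x_i\to x_{i+1}$, and the *label* of such a side is the pair $x_ix_{i+1}$. It has $r$ *corners* $(x_{i-1},x_i,x_{i+1})$, and such a corner is *at* $x_i$.

For a multiset of polygons and $x\in X$, the *link* $L_x$ is the multigraph with one edge $uw$ for each corner $(u,x,w)$, and without isolated vertices. Loops are allowed.

**Definition 5** (patchings). An *arrangement* of $G$ assigns to each $y\in Y$ a polygon $P_y$ that lists every vertex of $N(y)$ exactly once. A *patching* consists of an arrangement and a finite multiset of further polygons, called *patches*, such that for all these polygons together:

- every label occurs on an even number of sides, and
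- every link is connected.

Its *cost* is the sum of $|P|-2$ over the patches $P$. We write $\delta(G)$ for the minimum cost of a patching.

A *gluing* partitions the sides into pairs with equal labels. Regard each polygon as a disc, and identify paired sides so that equally named endpoints meet. This yields a possibly disconnected surface. If it has $\nu$ vertices, then
$$\chi=\nu-\tfrac12\sum_P(|P|-2).\tag{1}$$
The gluing is *proper* if, for every $x\in X$, the corners at $x$ form a single vertex. It is *oriented* if paired sides always have opposite directions. An oriented gluing yields an orientable surface.

**Lemma 6.**

1. *If a patching of cost $c$ has a proper gluing, then the resulting surface is connected, has Euler genus $(\lambda(G)+c)/2$, and contains $G$.*
2. *A cellular embedding of $G$ of Euler genus $g$ yields a patching of cost $2g-\lambda(G)$. If the embedding is orientable, then the patching can be chosen to have an oriented gluing.*

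*Proof.* For the first part, place $y$ inside $P_y$ and join it to the corners. This embeds $G$. Every component of the surface contains a vertex of $X$, so the surface is connected. Its Euler genus follows from (1) with $\nu=|X|$.

For the second part, consider a face with boundary walk $(x_1,y_1,\dots,x_r,y_r)$. Since $G$ is simple and $\deg(y_i)\ge2$, we have $x_i\ne x_{i+1}$. Draw $r$ non-crossing chords in the face, where the $i$th chord joins $x_i$ to $x_{i+1}$ and cuts off a triangle at $y_i$. The rest of the face becomes the patch $(x_1,\dots,x_r)$. Once this is done in all faces, the triangles around each $y\in Y$ form a polygon $P_y$.

The chords define a proper gluing of these polygons, so each label occurs an even number of times. Walking around $x$ traces an Euler tour of $L_x$, so each link is connected. The cost follows from (1). If the surface is orientable, direct all polygons according to one orientation of it. ∎

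### 3.2 A formula for the Euler genus

We now show that the two conditions in Definition 5 suffice for a proper gluing. The difficulty is that a choice made for the label $xu$ affects $x$ and $u$ simultaneously.

A *grouping* $\Pi$ partitions the sides into classes of even size, such that the sides in a class have the same label. Let $L_x(\Pi)$ be the multigraph whose vertices are the classes with a label containing $x$, and in which each corner at $x$ joins the classes of its two sides. The edge ends at a class correspond to the sides in that class, so all degrees are even. Call $\Pi$ *connected* if every $L_x(\Pi)$ is connected.

For the grouping with one class per label, $L_x(\Pi)$ is the link $L_x$. A grouping with all classes of size two is a gluing. In that case the components of $L_x(\Pi)$ correspond to the vertices of the surface named $x$, so the gluing is proper exactly when it is connected.

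**Lemma 7.** *Every patching has a proper gluing.*

*Proof.* We first show that for any two perfect matchings $\mu_1,\mu_2$ of a nonempty set $S$, there is a perfect matching $\pi$ such that both multigraphs $\mu_i\cup\pi$ are single cycles. This is clear if $|S|=2$. Otherwise, choose $s\in S$ and $t\in S\setminus\{s,\mu_1(s),\mu_2(s)\}$. Delete $s$ and $t$, and in each $\mu_i$ match their former partners to each other. Apply induction and add the pair $st$ to the resulting matching. In the $i$th cycle, this replaces the new pair by the path $\mu_i(s),s,t,\mu_i(t)$, so it remains a single cycle.

Now start from the grouping with one class per label, which is connected. Let $S$ be a class with more than two sides, and let $xu$ be its label. Cut an Euler tour of $L_x(\Pi)$ at every visit to $S$. Each piece begins and ends at a side in $S$, so the pieces define a perfect matching $\mu_1$ of $S$. An Euler tour of $L_u(\Pi)$ similarly defines $\mu_2$.

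Split $S$ into the pairs of the matching $\pi$ found above. At both $x$ and $u$, the pieces join up into one Euler tour. No other graph $L_v(\Pi)$ changes, so the grouping stays connected. Repeating this step proves the lemma. ∎

Lemmas 6 and 7 together give an exact formula.

**Theorem 8.** $2\,\mathrm{eg}(G)=\lambda(G)+\delta(G)$.

To handle the non-orientable genus, call a patching *twistable* if some link has two distinct vertices joined by three edge-disjoint paths.

**Lemma 9.** *If $G$ has a twistable patching of cost $\delta(G)$, then $\mathrm{ng}(G)=\mathrm{eg}(G)$.*

*Proof.* By Lemma 6, it suffices to find a proper gluing whose surface is non-orientable. Take any proper gluing and suppose that its surface is orientable. Let $u\neq w$ be joined by three edge-disjoint paths in $L_x$.

Walk around $x$ on the surface and record the other endpoint of each edge of the gluing. The resulting cyclic word is an Euler tour of $L_x$. The letter $u$ occurs at least twice, and its occurrences cut the word into intervals. Some letter $v\ne u$ occurs in two intervals. Otherwise, the letters of the interval containing $w$ would form a set that is left by only two edges of $L_x$ and separates $w$ from $u$.

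Hence four edges at $x$ lead to $u,v,u,v$ in this cyclic order. They form two simple closed curves that meet only at $x$ and cross there. In particular, the curve formed by the two edges to $u$ is non-separating. Cut along this curve, and reglue using the reflection that fixes $x$ and $u$ and exchanges the two edges. The result is again a proper gluing. The cut surface is connected and the new identification is incompatible with its orientation, so the new surface is non-orientable. ∎

### 3.3 Oriented gluings

The *flow* of a polygon $P$ is the antisymmetric function $\varphi(P)\colon X\times X\to\mathbb Z$ whose value at $(u,v)$ is the number of sides $u\to v$ minus the number of sides $v\to u$. It satisfies flow conservation at every vertex. An arrangement is *balanced* if $\sum_y\varphi(P_y)=0$.

The *label graph* of an arrangement has the labels of its sides as vertices. Distinct labels $xu$ and $xw$ are adjacent if each of the corners $(u,x,w)$ and $(w,x,u)$ occurs at least twice.

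For oriented gluings, the splitting step of Lemma 7 may fail because of the sign of a permutation. The label graph lets us postpone all failures to the last step, where Euler's formula rules them out.

**Lemma 10.**

1. *If $\mathrm{og}(G)\le\lambda(G)/4$, then $G$ has a balanced arrangement.*
2. *Suppose that $4$ divides $\lambda(G)$, and that $G$ has a balanced arrangement whose links and label graph are connected. Then $\mathrm{og}(G)\le\lambda(G)/4$.*

*Proof.* In the first part, Lemma 6 gives a patching of cost zero with an oriented gluing. The flows of all its polygons sum to zero. Every patch has length two and hence zero flow, so the arrangement is balanced.

For the second part, we use groupings in which every class has equally many sides of each direction. Direct each edge of $L_x(\Pi)$ from the class of the corner's incoming side to the class of its outgoing side. In-degrees then equal out-degrees, so a connected $L_x(\Pi)$ has a directed Euler tour.

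Start with one class per label. Fix a rooted spanning tree of the label graph. We split the classes into pairs, treating children before their parents, and keep the grouping connected until we reach the root.

Let $xu$ be the current label. Unless it is the root, name its elements so that its parent is $xw$. Let $S^+$ be the set of sides $x\to u$ and let $S^-$ be the set of sides $u\to x$. Cut a directed Euler tour of $L_x(\Pi)$ at every visit to the current class. The piece that starts at $s\in S^-$ ends at a side $\theta_x(s)\in S^+$, which defines a bijection $\theta_x\colon S^-\to S^+$. At $u$ we likewise obtain a bijection $\theta_u\colon S^+\to S^-$.

Put $\gamma=\theta_u\theta_x$, composing from right to left. Given any factorization $\gamma=\beta\alpha$ into permutations of $S^-$, pair the sides according to
$$\pi=\alpha\theta_x^{-1}\colon S^+\to S^-.$$
At $x$, the pieces join up along the cycles of $\pi\theta_x=\alpha$. At $u$, they join up along the cycles of $\pi^{-1}\theta_u$, which is conjugate to $\theta_u\pi^{-1}=\beta$.

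If $\gamma$ is even, choose $\alpha$ and $\beta$ to be full cycles by Theorem 3. The grouping stays connected.

If $\gamma$ is odd, choose distinct $s,t\in S^-$. Unless we are at the root, let them be the incoming sides of two corners $(u,x,w)$. Write $\gamma\,(s\;t)=\beta\alpha_0$ with full cycles $\beta$ and $\alpha_0$, and put $\alpha=\alpha_0\,(s\;t)$. Then $\alpha$ has exactly two cycles, one containing $s$ and one containing $t$. We obtain one closed trail at $u$ and two at $x$. If we are not at the root, both trails at $x$ visit the class of the parent $xw$, which has not yet been split. So the grouping stays connected.

After treating the root, we have an oriented gluing with $\nu\in\{|X|,|X|+1\}$ vertices. By (1), its Euler characteristic is $\nu-|X|+2-\lambda(G)/2$. This number is even, so $\nu=|X|$. The gluing is therefore proper, and Lemma 6 applies with cost zero. ∎

## 4 Using the framework

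### 4.1 Euler Genus and Non-orientable Genus

We express both conditions of Definition 5 by vectors over $\mathbb F_2$.

The *side vector* $\sigma(P)$ has one coordinate for each pair in $X$, and counts modulo two the sides of $P$ with that label. Thus the parity condition says that all side vectors sum to zero. A *square vector* is the side vector of a polygon of length four with distinct entries.

For distinct $u,x,w$, the *corner vector* $\kappa(u,x,w)$ has one coordinate for each ordered pair of distinct elements of $X$. Its nonzero coordinates are $(x,u)$ and $(x,w)$. It lies in the span of a set of corner vectors exactly when the corresponding corners contain a path from $u$ to $w$ in the link of $x$.

**Lemma 11.** *Let $N\subseteq X$ with $|N|\ge3$. The side vectors of any two polygons listing $N$ differ by a sum of square vectors on $N$. Conversely, every square vector on $N$ is the difference of the side vectors of two such polygons.*

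*Proof.* For $|N|=3$ there is only one side vector. For $|N|\geq 4$, changing consecutive entries $p,q,r,s$ to $p,r,q,s$ adds $\sigma(p,q,s,r)$, and such swaps generate all orders. For the converse, let $T$ list $N\setminus\{p,q,r,s\}$ and let $\overline T$ be its reversal. The side vectors of $(p,q,T,s,r)$ and $(p,s,\overline T,q,r)$ differ by $\sigma(p,q,r,s)$. ∎

The next lemma shows that after setting aside a few vertices, everything offered by the others is spanned by vectors taken from distinct vertices.

**Lemma 12.** *Given sets $A_y\subseteq\mathbb F_2^d$ for $y$ in a finite set $J$, one can compute in polynomial time sets $B\subseteq F\subseteq J$ and vectors $v_y\in A_y$ for $y\in B$, such that:*

- *the vectors $v_y$ form a basis of the span of $\bigcup_{y\in F}A_y$, and*
- *$|J\setminus F|+|B|\le d$.*

*Proof.* Apply Theorem 2 to $\Omega=\{(y,v):y\in J,\ v\in A_y\}$. A set is independent in the first matroid if its first coordinates are distinct, and in the second if its second coordinates are linearly independent.

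Let $F$ consist of the elements $y$ with no pair in $\Omega'$, and let $\rho$ be the rank of $\bigcup_{y\in F}A_y$. Then
$$d\ge|I|\ge|J\setminus F|+\rho.$$
Hence at least $\rho$ pairs $(y,v_y)\in I$ have $y\in F$. Their vectors are independent, so there are exactly $\rho$ of them and they form the required basis. ∎

Let $\mathbb V$ be the direct sum of the coordinate space of side vectors and *three* copies of the coordinate space of corner vectors. Its dimension is $7\binom k2$. The three copies will make our patchings twistable. For $y\notin X$, let $A_y\subseteq\mathbb V$ consist of all square vectors on $N(y)$, and of all corner vectors on $N(y)$ in each of the three copies. Every vector of $A_y$ is supported in a single summand.

> **Algorithm 1.** Reduce (connected graph $G$, vertex cover $X$)
>
> 1. Delete the vertices outside $X$ of degree at most one. Among those of degree two, keep one for each neighborhood.
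> 2. Let $J$ be the set of vertices outside $X$ of degree at least three. Fix any polygon $P_y^0$ listing $N(y)$ for each $y\in J$.
> 3. Apply Lemma 12 to $(A_y)_{y\in J}$ to obtain $F$, $B$ and $(v_y)_{y\in B}$.
> 4. Find $D\subseteq F\setminus B$ with $|D|\le\binom k2$ and $\sum_{y\in D}\sigma(P^0_y)=\sum_{y\in F\setminus B}\sigma(P^0_y)$.
> 5. Put $Z=F\setminus(B\cup D)$. Return $G'=G-Z$ and $\Delta=\frac12\sum_{y\in Z}(\deg(y)-2)$.

Step 4 is carried out by expressing the right-hand side in a basis chosen among its summands.

**Theorem 13.** *For $k\geq 2$, Algorithm 1 computes in polynomial time a connected induced subgraph $G'$ with at most $k+9\binom k2$ vertices, such that*
$$\mathrm{eg}(G)=\mathrm{eg}(G')+\Delta\qquad\text{and}\qquad\mathrm{ng}(G)=\mathrm{ng}(G')+\Delta.$$
*Consequently, Euler Genus and Non-orientable Genus have kernels with $O(k^2)$ vertices and $O(k^3)$ bits.*

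*Proof.* Each $A_y$ has $O(k^4)$ elements, so the running time is polynomial. Besides $X$, the output contains at most $\binom k2$ vertices of degree two, at most $7\binom k2$ vertices of $(J\setminus F)\cup B$, and the set $D$. This gives the bound on its order.

Step 1 preserves connectivity and embeddability in every surface. From now on $G$ denotes the graph after this step, and we may assume $Z\ne\emptyset$. For the analysis, subdivide each edge of $G[X]$ once, in both $G$ and $G'$. This changes none of the genera and makes both graphs bipartite.

Let $W$ and $U$ be the spans of the square vectors and of the corner vectors, respectively, on the neighborhoods of the vertices in $F$. The vectors $v_y$ form a basis of $W\oplus U\oplus U\oplus U$, and each lies in one summand. So $B$ splits into four disjoint sets, one providing a basis of $W$ and three providing bases of $U$.

Let $x,u$ be distinct neighbors of some $y\in Z$, and let $w$ be a third neighbor. Since $\kappa(u,x,w)\in U$, some basis vector has a nonzero coordinate $(x,u)$. Thus $x$ and $u$ have a common neighbor in $B$. It follows that $G'$ is connected, so Section 3 applies to both graphs.

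**Claim.** *Let $G_1,G_2\in\{G,G'\}$. For every patching of $G_1$ there is a twistable patching of $G_2$ with the same patches.*

*Proof of the claim.* Put $F_i=F\cap V(G_i)$, so that $B\subseteq F_i$. Keep the patches and the polygons of all vertices outside $F$. Choose new polygons for $y\in F_2$ as follows.

- If $y\in B$ and $v_y$ is a copy of $\kappa(u,x,w)$, take a polygon with the corner $(u,x,w)$.
- If $y\in B$ and $v_y$ is a square vector, take one of the two polygons that Lemma 11 provides for $v_y$.
- If $y\notin B$, take $P_y^0$.

We first restore the parity condition. By Step 4, the sum $s=\sum_{y\in F_i}\sigma(P^0_y)$ is the same for $i=1$ and $i=2$. By Lemma 11, the side vectors of the old polygons of $F_1$ sum to an element of $s+W$, and so do those of the new polygons of $F_2$. The difference of these two sums lies in $W$, so it is a sum of some of the square vectors $v_y$. For exactly these vertices $y$, switch to the other polygon. Now all side vectors again sum to zero.

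Next fix $x\in X$. Let $K_x$ be the union of the cliques on $N(y)\setminus\{x\}$, over all $y\in F$ adjacent to $x$. Let $L^0_x$ be the part of the link formed by the polygons that we kept. The edges given by each of our three bases of $U$ form a spanning forest of $K_x$, with one tree for each component.

In particular, every component of $K_x$ contains the clique of some $y\in B$. The corner at $x$ of the *old* polygon of $y$ gives an edge in that clique. Hence the old link meets every component of $K_x$. The old link is connected, contains $L_x^0$, and has all its other edges in $K_x$. Therefore $L^0_x\cup K_x$ is connected.

The new link consists of $L_x^0$ and copies of edges of $K_x$, and it includes the spanning forests. So it is connected too, and we have a patching of $G_2$.

Finally, $F\ne\emptyset$, so some $K_x$ has an edge $uw$. Each of the three forests contains a path from $u$ to $w$. These paths come from different polygons, so they are edge-disjoint in the link. Thus the patching is twistable. ◁

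By the claim, $\delta(G)=\delta(G')$, and both graphs have a twistable patching of minimum cost. Since $\lambda(G)-\lambda(G')=2\Delta$, Theorem 8 and Lemma 9 give the two equations.

The kernel outputs $(G',X,h-\Delta)$, with the last entry truncated to the interval $[-1,|E(G')|+1]$. Recording the neighbors in $X$ of each vertex takes $O(k^3)$ bits in total. Instances with $k\le1$ are planar and are solved directly. ∎

The bound on the number of bits is essentially optimal.

**Theorem 14 (★).** *Unless NP ⊆ coNP/poly, neither Euler Genus nor Non-orientable Genus has a compression of size $O(k^{3-\varepsilon})$ for any $\varepsilon>0$.*

Under the same assumption, it follows that no kernel which outputs a subgraph of its input has $O(k^{2-\varepsilon})$ vertices.

### 4.2 Orientable Genus

The proof of Theorem 13 needs only one vertex per basis vector, because every coefficient over $\mathbb F_2$ is $0$ or $1$. Over $\mathbb Z$, a chain of $q$ doubling equations can force the value $2^q$. We turn this into a lower bound.

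**Theorem 15.** *There is a polynomial parameter transformation from CNF-SAT with $n$ variables to Orientable Genus on bipartite graphs with $k=O(n^2)$. Hence Orientable Genus parameterized by vertex cover has no polynomial compression unless NP ⊆ coNP/poly.*

*Proof.* We may assume that the formula has $m$ distinct nonempty clauses, where $1\le m\le4^n$. Let $M=2^q$ be the least power of two with $M\ge2m$. Then $M<4m$ and $1\le q\le2n+1$. Form a list $C_1,\dots,C_M$ in which each clause occurs a positive even number of times. We construct a bipartite graph $G$ with parts $X$ and $Y$ in four steps.

**Step 1: clauses.** Let $X_0$ consist of two vertices $a,b$ and the $2n$ literals, and initialize $X=X_0$. For each $j\in[M]$, add a vertex $y_j$ to $Y$ with neighborhood $\{a,b\}\cup C_j$. Given polygons for these vertices, we write $\Phi=\sum_j\varphi(P_{y_j})$.

**Step 2: a linear system.** We use integer unknowns. An unknown with *bound* $N$ ranges over $\{-N,-N+2,\dots,N\}$. Order $X_0\setminus\{a\}$ with $b$ first, and introduce:

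- $f_{uv}$ with bound $M$, for all $u<v$ in $X_0\setminus\{a\}$;
- $g_\ell$ with bound $M$, for every literal $\ell$;
- $z_{i,j}$ with bound $2^j$, for $0\le i\le n$ and $0\le j\le q$.

For a literal $\ell$, let $i(\ell)\in[n]$ be its variable and let $\operatorname{sgn}(\ell)\in\{1,-1\}$ be its sign. Consider the homogeneous equations
$$z_{i,j}=2z_{i,j-1}\qquad(0\le i\le n,\ j\in[q]),\tag{2}$$
$$\sum_\ell f_{b\ell}=z_{0,q},\tag{3}$$
$$f_{b\ell}+g_\ell=\operatorname{sgn}(\ell)\,z_{i(\ell),q}\qquad(\ell\text{ a literal}).\tag{4}$$
A *solution* consists of polygons for $y_1,\dots,y_M$ and values of the unknowns in their ranges, such that (2)–(4) hold and $f_{uv}=\Phi(u,v)$ for all $u<v$.

**Claim A.** *A solution exists if and only if the formula is satisfiable.*

*Proof of the claim.* Consider a solution. Since $z_{i,0}=\pm1$, equation (2) gives $z_{i,q}=\pm M$. Reversing all polygons and negating all values gives another solution, so assume $z_{0,q}=M$.

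By (3) and flow conservation at $b$, we have $\Phi(a,b)=M$. Hence each of the $M$ clause polygons has the side $a\to b$. In $P_{y_j}$, the vertex $b$ is therefore followed by a literal $\ell_j\in C_j$, and $f_{b\ell}=|\{j:\ell_j=\ell\}|$.

Set variable $i$ to true if $z_{i,q}=M$ and to false otherwise. For $\ell=\ell_j$, the left-hand side of (4) exceeds $-M$. So the right-hand side equals $M$, which means that $\ell_j$ is true. Thus every clause is satisfied.

Conversely, take a satisfying assignment. Let each clause polygon start with $a$, $b$ and a true literal, and use identical polygons for copies of the same clause. All values of $\Phi$ are then even and lie in $[-M,M]$, so we may set $f_{uv}=\Phi(u,v)$. Put $z_{0,j}=2^j$. For $i\geq 1$, put $z_{i,j}=2^j$ if variable $i$ is true and $z_{i,j}=-2^j$ otherwise. For a true literal put $g_\ell=M-f_{b\ell}$. For a false literal we have $f_{b\ell}=0$, and we put $g_\ell=-M$. This is a solution. ◁

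**Step 3: sheets.** Write each equation $e$ of (2)–(4) as $\sum_t c_{e,t}\,t=0$, where $t$ ranges over the unknowns. Add two new vertices $e',e''$ to $X$, and let $T_e$ be the polygon $(a,e',e'')$.

For every unknown $t$, form a polygon $Q_t$ by concatenating triangles, each written starting at $a$. Take $|c_{e,t}|$ copies of $T_e$ for each equation $e$, reversed if $c_{e,t}<0$. If $t=f_{uv}$, also take $(a,v,u)$. Every $Q_t$ contains at least one triangle, and its flow is the sum of the flows of its triangles.

Let $Q_t=(v_1,\dots,v_r)$, and let $N$ be the bound of $t$. Add new vertices $p_1,\dots,p_r,o$ to $X$. The *sheet* of $t$ consists of the $3r$ directed triangles
$$(v_i,v_{i+1},p_i),\qquad(p_i,v_{i+1},p_{i+1}),\qquad(p_i,p_{i+1},o),$$
with indices modulo $r$. For each of these triangles, add $N$ vertices to $Y$ that are adjacent exactly to its three entries.

In an arrangement, these $N$ vertices together contribute a multiple of the flow of their triangle. The possible coefficients are exactly $-N,-N+2,\dots,N$.

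Call a label of the sheet *internal* if it contains one of $p_1,\dots,p_r,o$. Each internal label lies in exactly two triangles of the sheet, in opposite directions, and these adjacencies connect all $3r$ triangles. So the flow of the sheet vanishes on the internal labels exactly when all its coefficients are equal. In that case we take the common coefficient as the value of $t$, and the sheet contributes $t\,\varphi(Q_t)$.

**Step 4: connectors.** Let $H$ be the graph on the current set $X$ in which two vertices are adjacent if they have a common neighbor in $Y$. Every side of every $Q_t$ gives an edge of $H$. Hence $X_0$ is a clique, each $T_e$ is a triangle through $a$, and each sheet is attached to these. So $H$ is connected and has minimum degree at least two.

For each $x\in V(H)$, list its neighbors in $H$ in any order. For every two consecutive entries $u,w$ of this list, add a *connector*. It consists of a new vertex $c\in X$, four vertices of $Y$ with neighborhood $\{x,u,c\}$, and four with neighborhood $\{x,w,c\}$.

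At this point $\lambda(G)$ is even. Indeed, the clause vertices come in pairs, each connector has eight vertices of degree three, and a sheet with an even bound has an even number of them. The remaining sheets are those of the unknowns $z_{i,0}$, which have $r=6$ and thus 18 such vertices. Adding a second copy of a connector, with its own new vertex $c$, increases $\lambda(G)$ by 6. We do so once if necessary to make $\lambda(G)$ divisible by four. We output $(G,X,h)$ with $h=\lambda(G)/4$.

The polygons $Q_t$ have total length $O(n^2+nq)=O(n^2)$. Therefore $H$ has $O(n^2)$ vertices and edges, and $|X|=O(n^2)$. Also $|Y|=O(Mn^2)$, so the construction takes polynomial time.

**Claim B.** *The graph $G$ has a balanced arrangement if and only if a solution exists. In every balanced arrangement, the links and the label graph are connected.*

*Proof of the claim.* Consider a connector. The label $uc$ occurs only in its four triangles on $\{x,u,c\}$. In a balanced arrangement, two of them therefore have each direction, and their total flow is zero. The same holds for the triangles on $\{x,w,c\}$. Conversely, we can always direct the connectors in this way.

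Apart from the connectors, an internal label of a sheet occurs only in that sheet. So in a balanced arrangement each sheet defines a value of its unknown, and any values in the prescribed ranges can be realized by the sheets. The total flow is then
$$\Big(\Phi-\sum_{u<v}f_{uv}\,\varphi(a,u,v)\Big)+\sum_e\Big(\sum_tc_{e,t}\,t\Big)\varphi(T_e).$$
Its value at $(e',e'')$ is $\sum_tc_{e,t}\,t$. Its value at $(u,v)$, for $u<v$ in $X_0\setminus\{a\}$, is $\Phi(u,v)-f_{uv}$. So if it vanishes, we have a solution. Conversely, for a solution this flow is supported on pairs containing $a$, and flow conservation forces it to vanish. This proves the first statement.

Now take a balanced arrangement. Each connector triangle occurs twice in each direction, so its three labels are pairwise adjacent in the label graph. The connectors of $x$ therefore put all edges of $H$ at $x$ into one component of the label graph. Since $H$ is connected, all its edges lie in one component. Every other label shares a connector triangle with an edge of $H$. Thus the label graph is connected.

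For $x\in V(H)$, the connectors of $x$ join all of $N_H(x)$ into one component of $L_x$. Every other vertex of $L_x$ is a connector vertex, and is adjacent in $L_x$ to a member of $N_H(x)$. The link of a connector vertex $c$ is the path $u,x,w$ with multiple edges. So all links are connected. ◁

By Lemma 10 and Claim B, we have $\mathrm{og}(G)\le h$ exactly when a solution exists. By Claim A, this happens exactly when the formula is satisfiable. The lower bound now follows from Theorem 1. ∎

The hardness of these instances is due entirely to orientability. If copies of the same clause receive identical polygons, then every label occurs an even number of times, and the links are connected as above. Theorem 8 thus gives $\mathrm{eg}(G)=2h$, whether or not the formula is satisfiable.

The transformation also shows that Orientable Genus is hard for the class MK[2] of Hermelin et al. [15]. Such problems are conjectured to have no polynomial Turing kernels.

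## 5 Conclusion

Assuming NP ⊈ coNP/poly, a small vertex cover allows polynomial kernels for the Euler genus and the non-orientable genus, with optimal exponent three, but not for the orientable genus. The last problem on the list of Fomin, Jansen and Pilipczuk also has a negative answer, by an argument independent of our framework.

**Theorem 16 (★).** *Bandwidth parameterized by vertex cover has no polynomial compression unless NP ⊆ coNP/poly.*

We leave two questions open. Does Euler Genus have a polynomial kernel parameterized by the size of a feedback vertex set? Can the orientable genus be preserved up to an additive constant by a kernel of size polynomial in the vertex cover?

## A Appendix

### A.1 Proof of Theorem 14

An instance of Perfect 3-Dimensional Matching is a set $E\subseteq[n]^3$. The question is whether there are permutations $\pi,\rho$ of $[n]$ with $(i,\pi(i),\rho(i))\in E$ for all $i$. By Theorem 1, it suffices to give a polynomial-time reduction with $k=O(n)$.

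**Construction.** Let $X=A\cup S$, where
$$A=\{a_i,b_i,c_i:i\in[n]\},\qquad S=\{p_i,p_i',q_i,q_i',r_i:i\in[n]\}\cup\{\omega,o\}.$$
Thus $k=8n+2$. The set $Y$ contains the following *main* vertices, with all indices ranging over $[n]$.

| Vertex | Neighborhood |
|---|---|
| $t_{ij}$ | $\{a_i,b_j,p_i,q_j\}$ |
| $t'_{il}$ | $\{a_i,c_l,p'_i,r_l\}$ |
| $s_j$ | $\{b_j,\omega,p_1,\dots,p_n\}$ |
| $s'_l$ | $\{c_l,\omega,p'_1,\dots,p'_n\}$ |
| $y_{ij}$ | $\{a_i,q_j,q'_j\}\cup\{r_l:(i,j,l)\in E\}$ |

Let $R$ consist of all pairs $a_ib_j$, $a_ic_l$, $b_j\omega$, $c_l\omega$, $a_iq_j$ and $a_iq'_j$. If $n$ is even, also include all pairs $a_ip_i$, $a_ip'_i$, $b_jq_j$ and $c_lr_l$. Add the following auxiliary vertices to $Y$:

- one with neighborhood $\{u,v,o\}$ for each $uv\in R$;
- two with neighborhood $T$ for each 3-element set $T\subseteq X$;
- two with neighborhood $T$ for each 4-element set $T\subseteq S$;
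- if needed to make $|E(G)|$ even, one adjacent to three vertices of $S$.

Set $h=\lambda(G)/2$, which is an integer.

In every arrangement, the link of $x$ contains a doubled complete graph on $X\setminus\{x\}$. So all links are connected and every patching is twistable. Patches of cost zero do not affect parities. By Theorem 8 and Lemma 9, each of the conditions $\mathrm{eg}(G)\le h$ and $\mathrm{ng}(G)\le h$ is therefore equivalent to the existence of an arrangement in which every label occurs an even number of times.

**Claim C.** *Such an arrangement exists if and only if the main vertices have polygons with the following property: among the labels meeting $A$, exactly those in $R$ occur in them an odd number of times.*

*Proof of the claim.* No main vertex is adjacent to $o$. A label that meets $A$ and avoids $o$ occurs an odd number of times in the auxiliary polygons exactly when it lies in $R$. This proves necessity.

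For sufficiency, first give identical polygons to each pair of auxiliary vertices of degree four. Let $K$ be the graph of labels that now occur an odd number of times. Its degrees are even. Its number of edges is also even, since the total number of sides is $|E(G)|$. The only possible neighbor in $K$ of a vertex of $A$ is $o$, so these vertices are isolated. Hence all edges of $K$ lie in $S$.

Over $\mathbb F_2$, the graph $K$ is the sum of the triangles $(o,u,v)$ over its edges $uv$ that avoid $o$. There is an even number of these triangles. Two distinct triangles with a common edge sum to a square vector, and any two triangles on $S$ are joined by a sequence of triangles in which consecutive ones share an edge. So $K$ is a sum of square vectors on $S$.

The three square vectors on a 4-element set form, together with zero, a two-dimensional space. The two auxiliary vertices on that set can realize every element of this space as the sum of their side vectors. We can therefore cancel $K$. ◁

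It remains to show that the property in Claim C can be achieved exactly when $E$ has a perfect matching.

**From polygons to a matching.** Suppose that the property holds. Among the main vertices, only $t_{ij}$ can supply the label $a_ib_j$, so it does. Its two other labels meeting $A$ are then either $a_iq_j$ and $b_jp_i$, in which case we call it *on*, or $a_ip_i$ and $b_jq_j$, in which case we call it *off*. Similarly, $t'_{il}$ is either on, with labels $a_ir_l$ and $c_lp'_i$, or off, with labels $a_ip'_i$ and $c_lr_l$.

The polygon of $s_j$ must use $b_j\omega$, so it uses exactly one label $b_jp_i$. These labels are not in $R$. Hence for each $j$, exactly one $t_{ij}$ is on. The label $a_ip_i$ shows that for each $i$, the number of vertices $t_{ij}$ that are off has the parity of $n-1$. So an odd number of them are on. Since $n$ are on in total, there is a permutation $\pi$ such that $t_{ij}$ is on exactly when $j=\pi(i)$. In the same way, there is a permutation $\rho$ such that $t'_{il}$ is on exactly when $l=\rho(i)$.

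The polygon of $y_{ij}$ must use $a_iq'_j$. Since $a_iq_j\in R$, its other label at $a_i$ is $a_iq_j$ exactly when $j\ne\pi(i)$. So for each $i$, only $y_{i,\pi(i)}$ among the vertices $y_{ij}$ uses a label $a_ir_l$, and $(i,\pi(i),l)\in E$ for this $l$. As $a_ir_l\notin R$, the vertex $t'_{il}$ is on. Thus $l=\rho(i)$, and we have a perfect matching.

**From a matching to polygons.** Given $\pi$ and $\rho$, turn on exactly the vertices $t_{i,\pi(i)}$ and $t'_{i,\rho(i)}$, and turn the others off. Choose the remaining main polygons with these corners:

- $(\omega,b_j,p_{\pi^{-1}(j)})$ for $s_j$;
- $(\omega,c_l,p'_{\rho^{-1}(l)})$ for $s'_l$;
- $(q'_j,a_i,r_{\rho(i)})$ for $y_{ij}$ if $j=\pi(i)$, and $(q'_j,a_i,q_j)$ otherwise.

Each of the labels $a_ip_i$, $a_ip_i'$, $b_jq_j$ and $c_lr_l$ occurs $n-1$ times. Every other label in $R$ occurs once. All remaining labels meeting $A$ occur twice or not at all. So the property holds. ∎

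### A.2 Proof of Theorem 16

Bandwidth asks whether the vertices of a graph can be placed at distinct consecutive integers so that adjacent vertices are at distance at most a given bound $B$. We give an OR-cross-composition from Clique. That is, we express the disjunction of $t$ instances, with equal order $s$ and equal clique size $r$, by one instance with a vertex cover of size polynomial in $s+\log t$. This rules out a polynomial compression unless NP ⊆ coNP/poly [4]. The first step uses identifiers in the manner of [9].

**From cliques to small unions.** After removing trivial instances and repeating others, we may assume that the inputs are graphs $H_z$ on $[s]$, indexed by $z\in\{0,1\}^p$. We may also assume that $2\le r\le s$ and that each graph has at least $\tau=\binom r2$ edges.

Take a universe consisting of $[s]$ and disjoint blocks $D_{j,0},D_{j,1}$ of size $s+1$, for $j\in[p]$. For each edge $e$ of each $H_z$, create the set $e\cup\bigcup_jD_{j,z_j}$. Put $\rho=r+p(s+1)$.

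Two sets from different instances cover at least $p+1$ blocks, and so more than $\rho$ elements. Within one instance, $\tau$ edges cover at most $r$ vertices exactly when they form an $r$-clique. Thus some $H_z$ has an $r$-clique if and only if some $\tau$ of the sets have a union of size at most $\rho$.

**From small unions to bandwidth.** Let $n\ge\rho$ be the number of elements and $m\ge\tau$ the number of sets. Put $B=4(n+m)$. Start with the incidence graph of elements and sets, and add:

- adjacent vertices $c_1,c_2$, with $c_1$ adjacent to all elements and $c_2$ adjacent to all sets;
- $B-(n-\rho)$ leaves at $c_1$, and $B-\tau$ leaves at $c_2$;
- $B-1-\rho-(m-\tau)$ vertices adjacent exactly to $c_1$ and $c_2$.

The graph has $3B+1$ vertices, and we use the positions $0,\dots,3B$. The elements together with $c_1,c_2$ form a vertex cover of size $n+2=O(s(p+1))$.

Suppose that there is a layout of bandwidth at most $B$. Every vertex has a neighbor in $\{c_1,c_2\}$. Considering the vertices at $0$ and $3B$, we see that one of $c_1,c_2$ has position at most $B$ and the other at least $2B$. As they are adjacent, we may assume by symmetry that $c_1$ is at $B$ and $c_2$ is at $2B$.

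The $B$ positions to the left of $c_1$ hold only elements and leaves of $c_1$, so they hold at least $n-\rho$ elements. Likewise, at least $\tau$ sets lie to the right of $c_2$. No edge joins these two regions, so the union of those sets has size at most $\rho$.

Conversely, choose $\tau$ sets and exactly $\rho$ elements that include their union. Put $c_1$ at $B$, with the unchosen elements immediately to its left. Put $c_2$ at $2B$, with the chosen sets immediately to its right. Place the chosen elements and the unchosen sets consecutively, starting at $3B/2$. The leaves of $c_1$, the common neighbors, and the leaves of $c_2$ exactly fill the remaining positions on the left, in the middle, and on the right, respectively.

Every edge at $c_1$ or $c_2$ has length at most $B$. No unchosen element belongs to a chosen set, so every incidence edge has length at most $B/2+2(n+m)=B$. Hence the layout has bandwidth at most $B$. ∎
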